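\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Forb}{\mathrm{Forb}}
\newcommand{\ent}{\mathrm{ent}}

\title{The Typical Structure of $3$-Graphs\\ Without a Tight Cycle Minus an Edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $C_\ell^-$ be obtained from the $3$-uniform tight cycle of length $\ell$ by deleting one edge, where $\ell\ge5$ and $3\nmid\ell$. We show that almost every $C_\ell^-$-free $3$-graph on $n$ vertices becomes a subgraph of the iterated balanced blow-up $H_n$ of an edge after $O(n)$ edge deletions, and that this order of magnitude is best possible. The number of $C_\ell^-$-free $3$-graphs on $[n]$ is
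\[
n!\,2^{e(H_n)+O(n)}=2^{\frac1{24}n^3+O(n\log n)}.
\]
\end{abstract}

\section{Introduction}\label{intro}

Once we know how many edges an $r$-graph can have without containing a given $r$-graph $F$, it is natural to ask how many $F$-free $r$-graphs there are, and what most of them look like. Let $\Forb(F,n)$ be the set of $F$-free $r$-graphs on the vertex set $[n]$, and let $\ex(F,n)$ be the largest number of edges among them. A property holds for {\em almost all} $F$-free $r$-graphs if the proportion of $\Forb(F,n)$ having it tends to $1$. The subject starts with a theorem of Erd\H{o}s, Kleitman, and Rothschild.

\begin{theorem}[\cite{EKR}]
Almost all triangle-free graphs are bipartite.
\end{theorem}

This was extended to all cliques by Kolaitis, Pr\"omel, and Rothschild~\cite{KPR}, and the typical structure for general non-bipartite forbidden graphs was studied by Balogh, Bollob\'as, and Simonovits~\cite{BBS}. For $3$-graphs, Nagle and R\"odl~\cite{NR} proved that $|\Forb(F,n)|=2^{\ex(F,n)+o(n^3)}$ for every $F$, but precise descriptions are rare. Person and Schacht~\cite{PS} showed that almost all $3$-graphs without a Fano plane are $2$-colorable. Balogh and Mubayi showed that almost all $\{123,124,345\}$-free $3$-graphs are $3$-partite~\cite{BM1}, and that almost all $\{123,124,125,345\}$-free $3$-graphs have a vertex set meeting every edge exactly once~\cite{BM2}. In each case the answer is a partition into two or three independent sets.

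We consider a family of $3$-graphs for which the extremal construction is recursive. The tight cycle minus an edge $C_\ell^-$ has vertices $v_1,\ldots,v_\ell$ and the $\ell-1$ edges
\[
v_1v_2v_3,\quad v_2v_3v_4,\quad\ldots,\quad v_{\ell-2}v_{\ell-1}v_\ell,\quad v_{\ell-1}v_\ell v_1.
\]
It is $3$-partite exactly when $3\mid\ell$. For the other lengths, the Tur\'an density was found by Balogh and Luo~\cite{BL} when $\ell$ is large, and then for all $\ell\ge5$ by Lidick\'y, Mattes, and Pfender~\cite{LMP}; see also the independent work of Bodn\'ar, Le\'on, Liu, and Pikhurko~\cite{BLLP}.

\begin{theorem}[\cite{LMP}]\label{turan}
If $\ell\ge5$ and $3\nmid\ell$, then $\ex(C_\ell^-,n)=\frac1{24}n^3+O(n\log n)$.
\end{theorem}

In this paper, we determine the typical structure for all these lengths. To our knowledge, it is the first theorem of this kind for a single forbidden hypergraph in which the structure is recursive. Throughout, we fix $\ell\ge5$ with $3\nmid\ell$, and we write $F=C_\ell^-$ and $f(n)=|\Forb(F,n)|$. Logarithms are in base $2$, and implicit constants may depend on $\ell$.

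By a {\em partition} we mean an unordered partition of the vertex set into three non-empty parts. It is {\em balanced} if the part sizes differ by at most one. A triple is {\em inner} if it lies in one part, {\em bad} if it meets exactly two parts, and {\em crossing} if it meets all three. The partition {\em splits} a $3$-graph $G$ if $G$ has no bad edges.

In a split $3$-graph, two edges sharing a pair are either both crossing or both inside the same part. Consecutive edges of $F$ share a pair, and $F$ is not $3$-partite. Hence a split $3$-graph is $F$-free if and only if its three parts are. We show that almost all $F$-free $3$-graphs arise in this way.

\begin{theorem}\label{thmsplit}
All but at most $2^{-\Omega(n)}f(n)$ members of $\Forb(F,n)$ are split by a balanced partition.
\end{theorem}

The exponential error term allows us to follow the structure through all its levels. Let $H_1$ and $H_2$ be edgeless. For $n\ge3$, take a balanced partition of $n$ vertices with part sizes $n_1,n_2,n_3$, and let $H_n$ consist of all crossing triples together with a copy of $H_{n_i}$ in each part. Its number of edges $h(n)=n_1n_2n_3+\sum_i h(n_i)$ satisfies $h(n)=\frac1{24}n^3+O(n\log n)$, see~\cite{LMP}.

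\begin{theorem}\label{thmlevels}
For almost every $G\in\Forb(F,n)$ there is a copy $H$ of $H_n$ on $[n]$ such that $G\setminus H$ has $O(n)$ edges, and every component of $G\setminus H$ has $O(\log n)$ vertices. On the other hand, almost every $G\in\Forb(F,n)$ contains $\Omega(n)$ vertex-disjoint copies of the complete $3$-graph $K_4$.
\end{theorem}

As $H_n$ contains no $K_4$, the number of exceptional edges in Theorem~\ref{thmlevels} has the right order. We also obtain the following count.

\begin{theorem}\label{thmcount}
We have $f(n)=n!\,2^{h(n)+O(n)}$. Moreover, there is a constant $\kappa_\ell>0$ such that, as $n$ runs through the powers of $3$,
\[
f(n)=\left(\sqrt6+o(1)\right)\kappa_\ell^{\,n}\,n!\,2^{n^3/24}.
\]
\end{theorem}

The constant $\kappa_\ell$ arises as a limit, and we have no closed form for it. We also leave open the corresponding questions for the tight cycles themselves, where the extremal construction is recursive as well; see~\cite{DLPV} for an account of their Tur\'an densities.

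Section~\ref{tools} gives an approximate description of almost all $F$-free $3$-graphs. The main lemma in Section~\ref{main} removes all bad edges. We prove Theorem~\ref{thmsplit} in Section~\ref{balance}, and the other two theorems in Section~\ref{proofs}.

\section{Containers and Stability}\label{tools}

We use two known results. The first is the container theorem of Balogh, Morris, and Samotij, and of Saxton and Thomason. We state it for $F$, with the Tur\'an density taken from Theorem~\ref{turan}.

\begin{theorem}[\cite{BMS,ST}]\label{containers}
For every $\delta>0$ and all large $n$, there is a family of $2^{o(n^3)}$ $3$-graphs on $[n]$, called containers, such that every member of $\Forb(F,n)$ is a subgraph of a container, and every container has at most $\delta n^\ell$ copies of $F$ and at most $(\frac1{24}+\delta)n^3$ edges.
\end{theorem}

The second is a stability theorem.

\begin{theorem}[\cite{LMP}]\label{stability}
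For every $\varepsilon>0$ there is $\delta>0$ such that the following holds for large $n$. Every $n$-vertex $3$-graph with at most $\delta n^\ell$ copies of $F$ and at least $(\frac1{24}-\delta)n^3$ edges has a partition with at most $\varepsilon n^3$ bad edges, in which each part has $(\frac13\pm\varepsilon)n$ vertices and spans at least $(\frac1{648}-\varepsilon)n^3$ edges.
\end{theorem}

For $\ell=5$ this is proved, in terms of sequences of $3$-graphs, in~\cite[Section~4]{LMP}; see also~\cite{BLLP}. The other lengths follow, since $F$ lies in a blow-up of $C_5^-$~\cite{BL}. Indeed, by supersaturation, a $3$-graph with $o(n^\ell)$ copies of $F$ then has $o(n^5)$ copies of $C_5^-$. The cited proofs use flag algebras, and we need no further computation.

We now fix constants
\[
0<\eta\ll\gamma\ll\beta\ll1/\ell,
\]
each sufficiently small in terms of those to its right, and we let $n$ be large. We write $\ent(x)$ for the binary entropy function. For $x\le\frac12$, an $m$-set has at most $2^{\ent(x)m}$ subsets of size at most $xm$. The link of a vertex $u$ in $G$ is the $2$-graph $L_u=\{xy:uxy\in G\}$. For a $2$-graph $L$, we write $L[A,B]$ for the set of its edges between $A$ and $B$.

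A {\em frame} consists of a partition $V_1,V_2,V_3$ of $[n]$ with $|V_i|=(\frac13\pm\eta)n$, and an $F$-free set $I$ of inner triples with at least $10^{-4}n^3$ triples in each part. A $3$-graph $G\in\Forb(F,n)$ {\em fits} this frame if
\begin{enumerate}[(a)]
\item its set of inner edges is $I$,
\item it has at most $\eta n^3$ bad edges, and
\item $|L_u[V_i,V_j]|\le|L_u[V_j,V_k]|+\gamma n^2$ whenever $\{i,j,k\}=\{1,2,3\}$ and $u\in V_i$.
\end{enumerate}

\begin{lemma}\label{rough}
All but at most $2^{-\Omega(n^3)}f(n)$ members of $\Forb(F,n)$ fit some frame.
\end{lemma}

\begin{proof}
Note that $f(n)\ge2^{h(n)}=2^{(1/24-o(1))n^3}$. Choose $\varepsilon\ll\eta$, take $\delta\le\varepsilon$ from Theorem~\ref{stability}, and apply Theorem~\ref{containers}. The containers with fewer than $(\frac1{24}-\delta)n^3$ edges have $2^{-\Omega(n^3)}f(n)$ subgraphs in total.

Every other container has a partition $U_1,U_2,U_3$ as in Theorem~\ref{stability}, with at least $n^3/700$ edges in each part. By the Chernoff bound, the proportion of its subgraphs with fewer than $n^3/2000$ edges in some part is at most $2^{-cn^3}$, for an absolute constant $c>0$. As we may assume $\delta<c/2$, such subgraphs also number $2^{-\Omega(n^3)}f(n)$ over all containers.

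Let $G$ be one of the remaining $F$-free $3$-graphs, with the partition of its container. Let $X$ be the set of vertices in more than $\gamma n^2/2$ bad edges, so $|X|\le6\varepsilon n/\gamma$. Simultaneously move each $u\in X$ to a part $i$ for which $|L_u[U_j,U_k]|$ is largest, where $\{i,j,k\}=\{1,2,3\}$. Call the new parts $V_1,V_2,V_3$.

For every vertex $u$, the number of edges of $L_u$ between two given parts changes by at most $|X|n\le\gamma n^2/4$. This gives (c), both for $u\in X$ and for $u\notin X$. At most $|X|n^2$ triples meet $X$, so the remaining requirements hold as $\varepsilon\ll\eta$.
\end{proof}

All our savings come from the following standard observation. A {\em copy} of $F$ will from now on mean a sequence $(v_1,\ldots,v_\ell)$ of distinct vertices spanning the required edges.

\begin{lemma}\label{disjoint}
Let $G_0$ and $R$ be disjoint sets of triples. Suppose we are given $K$ copies of $F$ in $G_0\cup R$, each using a triple of $R$, such that every triple of $R$ is an edge of at most $D$ of them. Then $G_0\cup T$ is $F$-free for at most $2^{|R|-c_0K/D}$ sets $T\subseteq R$, where $c_0=1/(\ell2^\ell)$.
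\end{lemma}

\begin{proof}
Greedily select at least $K/(\ell D)$ of the copies so that no two share a triple of $R$. For a uniformly random $T\subseteq R$, the selected copies appear in $G_0\cup T$ independently, each with probability at least $2^{-\ell}$. The lemma follows from $1-x\le2^{-x}$ for $x\ge0$.
\end{proof}

\section{The Main Lemma}\label{main}

Fix a frame, and let $N=|V_1||V_2||V_3|$. There are $2^N$ ways to add crossing edges to $I$, and each gives an $F$-free $3$-graph. We show that allowing bad edges adds very little.

\begin{lemma}[Main Lemma]\label{mainlemma}
At most $2^{N-\Omega(n)}$ of the $3$-graphs that fit the frame have a bad edge.
\end{lemma}

As in~\cite{BBS,BM1,BM2,PS}, we treat the vertices lying in many bad edges separately from the rest. In our setting the parts span $\Omega(n^3)$ edges, and we do not yet know the number of choices for these with any useful precision. For this reason, $I$ stays fixed during the entire proof.

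\begin{proof}[Proof of Lemma~\ref{mainlemma}]
A {\em hook} is an ordering $(v_1,v_2,v_3)$ of a bad triple in which $v_1$ shares its part with $v_2$ if $\ell\equiv1\pmod 3$, and with $v_3$ if $\ell\equiv2\pmod 3$. Its {\em head} is $v_1$, and its {\em base} is the pair $v_2v_3$. A bad triple $xx'w$ with $x,x'$ in the same part gives two hooks, one with head $x$ and base $x'w$, and one with head $x'$ and base $xw$.

An {\em extension} of a hook is a sequence $(v_1,\ldots,v_\ell)$ of distinct vertices in which each $v_t$ with $t\ge4$ lies in the part containing neither $v_{t-2}$ nor $v_{t-1}$. The parts of $v_2,v_3,\ldots$ then repeat with period $3$. By the definition of a hook, the next part after that of $v_\ell$ is the part of $v_1$. Thus, an extension is a copy of $F$ whose first edge is bad and whose other edges are crossing.

For $X\subseteq[n]$, let $N_X$ be the number of crossing triples disjoint from $X$.

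\begin{claim}\label{low}
Let $|X|\le\sqrt\eta\,n$. Consider the $F$-free $3$-graphs on $[n]\setminus X$ which have no inner edges, have at least one bad edge, and have no vertex in more than $\beta n^2$ bad edges. Their number is at most $2^{N_X-c_1n}$, where $c_1=c_0/(18\ell4^\ell)$.
\end{claim}

\begin{proof}
Let $B$ be a possible set of bad edges. Among the hooks of edges in $B$, fix a maximal set $M$ in which all bases are distinct and every vertex is the head of at most $n$ hooks. Put $g=|M|$, so $1\le g\le n^2$.

We first count the sets $B$ with a given value of $g$. Let $\Gamma$ be the $2$-graph of bases in $M$, and let $Z$ be the set of vertices that are the head of exactly $n$ hooks in $M$. Then $|Z|\le g/n$. By maximality, every edge of $B$ meets $Z$ or has both its bases in $\Gamma$. So $B$ lies in a set of at most $|Z|n^2+gn\le2gn$ triples determined by $M$, and
\[
|B|\le|Z|\beta n^2+\sum_w\min\{d_\Gamma(w)^2,\beta n^2\}
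\le\beta gn+\sqrt\beta\,n\sum_wd_\Gamma(w)\le3\sqrt\beta\,gn.
\]
As there are at most $n^{3g}$ choices for $M$, the number of such sets $B$ is at most
\begin{equation}\label{countB}
n^{3g}\,2^{2gn\,\ent(3\sqrt\beta/2)}\le2^{c_1gn}.
\end{equation}

Now fix $B$. The hooks in $M$ have at least $g(n/4)^{\ell-3}$ extensions avoiding $X$. We check that a given ordered crossing triple occurs in a given position in at most $n^{\ell-4}$ of them.
\begin{itemize}
\item As $(v_2,v_3,v_4)$, it determines the hook, and $\ell-4$ vertices remain free.
\item As $(v_3,v_4,v_5)$, it leaves at most $n$ hooks, since bases are distinct, and $\ell-5$ free vertices.
\item As $(v_t,v_{t+1},v_{t+2})$ with $4\le t\le\ell-2$, it leaves $g\le n^2$ hooks and $\ell-6$ free vertices.
\item As $(v_{\ell-1},v_\ell,v_1)$, it determines the head, so it leaves at most $n$ hooks and $\ell-5$ free vertices.
\end{itemize}
Lemma~\ref{disjoint}, with $G_0=B$ and $D=6\ell n^{\ell-4}$, leaves at most $2^{N_X-3c_1gn}$ choices for the crossing edges. Multiplying by~\eqref{countB} and summing over $g\ge1$ proves the claim.
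\end{proof}

Next, we restrict the links of single vertices. In the next two claims, $u\in V_i$ and $\{i,j,k\}=\{1,2,3\}$. The {\em outer link} $L$ of $u$ consists of the edges of $L_u$ that are not inside $V_i$. Its {\em core} is what remains of the bipartite graph $L[V_j,V_k]$ after repeatedly deleting vertices of degree less than $\gamma n$. Let $A_j\subseteq V_j$ and $A_k\subseteq V_k$ be the two sides of the core, which may be empty. We call $L$ {\em wild} if one of the following holds.
\begin{enumerate}[(i)]
\item The set $L[V_j,V_k]$ has at least $\gamma n^2$ edges, and so does one of $L[V_i,V_j]$ and $L[V_i,V_k]$.
\item At least $\gamma n^2$ edges of $L$ lie inside $V_j$ or inside $V_k$, and meet $A_j\cup A_k$.
\end{enumerate}

\begin{claim}\label{wild}
At most $2^{N-\Omega(n^3)}$ of the $3$-graphs that fit the frame have a wild outer link.
\end{claim}

\begin{proof}
There are at most $n\,2^{n^2}2^{\ent(\eta)n^3}$ ways to choose $u$, its wild outer link $L$, and all bad edges. Let $G_0=\{uxy:xy\in L\}$, and let $R$ be the set of crossing triples avoiding $u$. We find many copies of $F$ in $G_0\cup R$.

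Suppose (i) holds. We set $v_1=u$, and let the parts of $v_2,\ldots,v_\ell$ follow a bijection from the residues modulo $3$ to the parts. The pair $v_2v_3$ misses the part assigned to $1$, and the pair $v_{\ell-1}v_\ell$ misses the part assigned to $\ell+1$. These residues differ, so we may choose the bijection in such a way that the two pairs can be taken from the two large sets in (i). This gives at least $(\gamma n^2)^2(n/4)^{\ell-5}$ sequences.

Suppose (ii) holds. Choose one of the edges $xy$ in (ii), with $x$ in the core. If $\ell\equiv2\pmod3$, start with $(y,u,x,x')$, where $xx'$ is an edge of the core. If $\ell\equiv1\pmod 3$, then $\ell\ge7$, and we start with $(y,x,u,x',x'')$, where $xx'$ and $x'x''$ are edges of the core. In both cases the first three vertices form a hook, and we continue as in an extension. All edges through $u$ lie in $G_0$. Each of $x'$ and $x''$ has at least $\gamma n$ choices, and each later vertex has at least $n/4$.

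After discarding $O(n^{\ell-2})$ sequences with a repeated vertex, every case gives at least $\gamma^34^{-\ell}n^{\ell-1}$ copies of $F$. Each uses a triple of $R$, and all have $u$ in the same position. So a triple of $R$ lies in at most $6\ell n^{\ell-4}$ of them. By Lemma~\ref{disjoint}, there are at most $2^{N-3c_1\gamma^3n^3}$ choices for the edges in $R$. The claim follows as $\eta\ll\gamma$.
\end{proof}

The quadratic expression in the next proof also appears in the analysis of links in extremal $3$-graphs in~\cite[Section~5]{LMP}. It is largest at both ends of its range, and we use the inner edges to deal with the unwanted end.

\begin{claim}\label{high}
Fix a vertex $u$. Among the $3$-graphs that fit the frame and have $u$ in more than $\beta n^2$ bad edges, at most $2^{(1/9-\beta/5)n^2}$ different outer links of $u$ occur which are not wild.
\end{claim}

\begin{proof}
Let $L$ be such a link. Put $D_j=V_j\setminus A_j$ and $D_k=V_k\setminus A_k$. Call an edge of $L$ {\em ordinary} if it lies between $A_j$ and $A_k$, inside $D_j$, or inside $D_k$.

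By (c) and the failure of (i), each of $L[V_i,V_j]$ and $L[V_i,V_k]$ has at most $2\gamma n^2$ edges. At most $\gamma n^2$ edges of $L[V_j,V_k]$ lie outside the core. As (ii) fails as well, all but at most $6\gamma n^2$ edges of $L$ are ordinary. Hence there are at most $2^{n+\ent(6\gamma)n^2}$ choices for $A_j$, $A_k$, and the edges that are not ordinary. Since $\eta\ll\gamma\ll\beta$, it suffices to show that, given $A_j$ and $A_k$, there are at most $2^{(1/9-\beta/4+\eta)n^2}$ choices for the ordinary edges.

Write $|D_j|=d_jn$, $|D_k|=d_kn$, and $s=d_j+d_k$. The vertex $u$ is in at most $(6\gamma+s^2/2)n^2$ bad edges, so $s\ge\beta$. The number of pairs available for ordinary edges, divided by $n^2$, is at most
\[
\left(\tfrac13-d_j\right)\left(\tfrac13-d_k\right)+\tfrac12d_j^2+\tfrac12d_k^2+\eta
=\tfrac19-\tfrac s2\left(\tfrac23-s\right)+\eta.
\]
If $s\le\frac23-\beta$, this is at most $\frac19-\frac\beta4+\eta$, as required.

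Suppose that $s>\frac23-\beta$. Then $|A_j|+|A_k|\le2\beta n$, so $|A_j||A_k|\le\beta^2n^2$. Start with the triples of $I$ in $V_j$, and repeatedly delete all triples through a pair that lies in fewer than $10^{-4}n$ of them. At least $\frac12\cdot10^{-4}n^3$ triples survive. Extending these greedily, we find at least $c_2n^{\ell-1}$ sequences $(v_2,\ldots,v_\ell)$ of distinct vertices in $V_j$ whose consecutive triples all lie in $I$. Here $c_2>0$ depends on $\ell$ but not on $\beta$.

Let $R$ be the set of triples $uxy$ with $x,y\in V_j$. With $v_1=u$, each of our sequences gives a copy of $F$ in $I\cup R$, and a triple of $R$ lies in at most $4n^{\ell-3}$ of these copies. By Lemma~\ref{disjoint}, there are at most $2^{|R|-c_0c_2n^2/4}$ choices for the edges of $L$ inside $V_j$. At most $(\frac19+\eta)n^2$ pairs lie inside $V_j$ or inside $V_k$. So the logarithm of the number of choices for the ordinary edges is at most
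\[
\left(\tfrac19+\eta+\beta^2-\tfrac14c_0c_2\right)n^2\le\left(\tfrac19-\tfrac\beta4+\eta\right)n^2.\qedhere
\]
\end{proof}

By Claim~\ref{wild}, it remains to count the $3$-graphs that fit the frame, have a bad edge, and have no wild outer link. Let $X$ be the set of vertices in more than $\beta n^2$ bad edges, and let $t=|X|$. By (b), we have $t\le3\eta n/\beta\le\sqrt\eta\,n$. For $t=0$, Claim~\ref{low} bounds the count by $2^{N-c_1n}$.

Let $t\ge1$. The $3$-graph is determined by $X$, the outer links of the vertices in $X$, and the bad and crossing edges avoiding $X$. By Claim~\ref{low}, there are at most $2^{N_X}+2^{N_X-c_1n}\le2^{N_X+1}$ choices for these last edges. Counting the crossing triples with exactly one vertex in $X$ gives
\[
N-N_X\ge t\left(\tfrac13-\eta-\sqrt\eta\right)^2n^2\ge t\left(\tfrac19-2\sqrt\eta\right)n^2.
\]
By Claim~\ref{high}, the count for this value of $t$ is therefore at most
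\[
n^t\,2^{t(1/9-\beta/5)n^2}\,2^{N_X+1}\le2^{N-\beta tn^2/6}.
\]
Summing over $t\ge1$ completes the proof of Lemma~\ref{mainlemma}.
\end{proof}

\section{A recurrence and balanced partitions}\label{balance}

To turn the main lemma into a recurrence, we need to know that a typical split $3$-graph determines its partition. Call a set $T$ of crossing triples {\em linked} if, for all $x,x'$ in one part (possibly equal) and all $w$ in another part, there is a vertex $y$ with $xwy,x'wy\in T$.

\begin{lemma}\label{unique}
If a partition $P$ splits $G$ and its crossing edges are linked, then no other partition splits $G$. If all parts of $P$ have at least $n/4$ vertices, then all but a $2^{-\Omega(n)}$ proportion of the sets of crossing triples are linked.
\end{lemma}

\begin{proof}
Let $T$ be the set of crossing edges. We can pass between any two pairs in $V_1\times V_2$ by changing one vertex at a time. So any two edges of $T$ are joined by a sequence of edges of $T$ in which consecutive edges share a pair.

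Suppose that $P'$ also splits $G$. Then either all edges of $T$ lie in one part of $P'$, or all are crossing for $P'$. The first is impossible, as $T$ covers every vertex. In the second case, the edges $xwy$ and $x'wy$ force $x$ and $x'$ into the same part of $P'$. Thus $P'=P$.

Finally, a uniformly random $T$ fails to be linked with probability at most $n^3(3/4)^{n/4}$.
\end{proof}

Define
\[
\varphi(n)=\log\frac{f(n)}{n!},\qquad
\Phi(n_1,n_2,n_3)=n_1n_2n_3+\varphi(n_1)+\varphi(n_2)+\varphi(n_3).
\]
An ordered triple $(n_1,n_2,n_3)$ of integers with sum $n$ is {\em admissible} if $n_i=(\frac13\pm\eta)n$ for all $i$.

\begin{lemma}\label{recurrence}
Summing over the admissible triples with sum $n$, we have
\begin{equation}\label{sum}
f(n)=\left(1\pm2^{-\Omega(n)}\right)\frac{n!}6\sum2^{\Phi(n_1,n_2,n_3)}.
\end{equation}
In particular, $\varphi(n)\le\Phi(n_1,n_2,n_3)+O(\log n)$ for some admissible triple. Further, $\varphi(n)\ge\Phi(n_1,n_2,n_3)-4$ for every triple with sum $n$ and all entries at least $n/4$.
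\end{lemma}

\begin{proof}
A partition with part sizes $n_1,n_2,n_3$ splits exactly $2^{n_1n_2n_3}f(n_1)f(n_2)f(n_3)$ members of $\Forb(F,n)$. The total of these numbers over all partitions with admissible sizes is $S=\frac{n!}6\sum2^{\Phi(n_1,n_2,n_3)}$. By Lemma~\ref{unique}, $f(n)\ge(1-2^{-\Omega(n)})S$. The same argument for a single choice of sizes, which is realized by at least $n!/(6\,n_1!n_2!n_3!)$ partitions, gives the last assertion.

Each partition belongs to at most $f(n_1)f(n_2)f(n_3)$ frames. So Lemmas~\ref{rough} and~\ref{mainlemma} give $f(n)\le2^{-\Omega(n^3)}f(n)+(1+2^{-\Omega(n)})S$. This proves~\eqref{sum}, in which the sum has at most $n^2$ terms.
\end{proof}

We want to show that the balanced terms dominate~\eqref{sum}. As in the extremal problem~\cite{LMP}, we move a vertex from the largest part to the smallest. This may gain only about $n/3$ crossing triples, so we need the increments of $\varphi$ up to a small linear error. The recurrence itself provides this. Let
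\[
r(n)=\varphi(n+1)-\varphi(n)-\frac{n^2}8.
\]

\begin{lemma}\label{increments}
For large $n$, we have $-O(\log^2n)\le r(n)\le n/3$.
\end{lemma}

\begin{proof}
Suppose that $n_1+n_2+n_3=n$, and write $n_i=\frac n3+x_i$. Expanding and using $x_1+x_2+x_3=0$, we get
\begin{equation}\label{step}
\Phi(n_1+1,n_2,n_3)-\Phi(n_1,n_2,n_3)-\frac{n^2}8
=r(n_1)-\frac{nx_1}4+x_2x_3+\frac{x_1^2}8.
\end{equation}

For the lower bound, take an admissible triple $(n_1,n_2,n_3)$ with sum $n$ maximizing $\Phi$, with $n_1$ smallest. By Lemma~\ref{recurrence}, $r(n)$ is at least the left side of~\eqref{step} minus $O(\log n)$. We have $x_1\le0$, $|x_2|\le2|x_1|$, and $|x_3|\le\eta n$, so $-nx_1/4+x_2x_3\ge0$. Thus $r(n)\ge r(n_1)-O(\log n)$ with $n_1\le n/3$. Iterating until the argument is bounded gives $r(n)\ge-O(\log^2n)$.

For the upper bound, take an admissible triple with sum $n+1$ maximizing $\Phi$, and write it as $(n_1+1,n_2,n_3)$ with its first entry largest. Now $r(n)$ is at most the left side of~\eqref{step} plus $O(\log n)$. We have $-\frac23\le x_1\le2\eta n$ and $x_2x_3\le x_1^2/4$, so
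\[
-\frac{nx_1}4+x_2x_3+\frac{x_1^2}8\le-\frac{nx_1}4+\frac{3x_1^2}8\le\frac n6+1.
\]
Thus $r(n)\le r(n_1)+\frac n6+O(\log n)$ with $n_1\le\frac25n$. Iterating gives $r(n)\le\frac5{18}n+O(\log^2n)\le\frac n3$.
\end{proof}

Call a $3$-graph {\em neat} if it is split by a balanced partition whose crossing edges are linked. The next lemma contains Theorem~\ref{thmsplit}.

\begin{lemma}\label{neat}
All but at most $2^{-\Omega(n)}f(n)$ members of $\Forb(F,n)$ are neat. If $n_1,n_2,n_3$ are the part sizes of a balanced partition of $[n]$, then
\begin{equation}\label{exact}
\varphi(n)=\Phi(n_1,n_2,n_3)-\log\sigma_n\pm2^{-\Omega(n)},
\end{equation}
where $\sigma_n=6$ if $3\mid n$, and $\sigma_n=2$ otherwise.
\end{lemma}

\begin{proof}
Take an admissible triple with $m_1\ge m_2\ge m_3$ and $t=m_1-m_3-1\ge1$. Then $(m_1-1,m_2,m_3+1)$ is admissible as well, and by Lemma~\ref{increments},
\begin{align*}
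\Phi(m_1-1,m_2,m_3+1)&-\Phi(m_1,m_2,m_3)\\
&=t\left(m_2-\frac{m_1+m_3-1}8\right)-r(m_1-1)+r(m_3)\\
&\ge\left(\tfrac14-2\eta\right)n-\left(\tfrac19+\eta\right)n-O(\log^2n)\ge\frac n8.
\end{align*}
Repeating this step leads to a balanced triple. So the unbalanced terms form at most an $n^22^{-n/8}$ proportion of the sum in~\eqref{sum}. There are $6/\sigma_n$ balanced terms, which gives~\eqref{exact}. By Lemma~\ref{unique}, the number of neat members of $\Forb(F,n)$ is $(1-2^{-\Omega(n)})\frac{n!}{\sigma_n}2^{\Phi(n_1,n_2,n_3)}$, and the first assertion follows.
\end{proof}

\section{Proofs of Theorems~\ref{thmlevels} and~\ref{thmcount}}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{thmlevels}]
Let $G$ be uniformly random in $\Forb(F,n)$. We build a tree of {\em blocks} with root $[n]$. If a block induces a neat $3$-graph, its children are the three parts of the splitting partition, which is unique by Lemma~\ref{unique}. Otherwise the block is {\em terminal}. Blocks at depth $j$ have $\lfloor n/3^j\rfloor$ or $\lceil n/3^j\rceil$ vertices.

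A neat $F$-free $3$-graph is specified, in exactly one way, by a balanced partition, a linked set of crossing triples, and an arbitrary $F$-free $3$-graph in each part. So, conditioned on the tree down to a given depth, the blocks at that depth induce independent uniformly random $F$-free $3$-graphs.

By Lemma~\ref{neat}, there are constants $C,c>0$ such that, for every $m$, a block with $m$ vertices is terminal with conditional probability at most $C2^{-cm}$. Distinct blocks of the same size are disjoint. Hence
\begin{equation}\label{terminal}
\mathbb E\left[\text{number of terminal blocks of size }m\right]\le\frac nm\,C2^{-cm}.
\end{equation}
In particular, with probability $1-o(1)$, all terminal blocks have $O(\log n)$ vertices.

Let $H$ consist of all crossing triples of all non-terminal blocks, together with a copy of $H_{|W|}$ in each terminal block $W$. Then $H$ is a copy of $H_n$, and every edge of $G\setminus H$ lies in a terminal block. So $G\setminus H$ has at most $Y=\sum_W|W|^3$ edges, where $W$ runs over the terminal blocks. By~\eqref{terminal}, $\mathbb E[Y]=O(n)$.

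For the second statement, fix an integer $M\ge4$ with $\sum_{m>3M}C2^{-cm}\le\frac12$. Call a block {\em small} if it has at most $3M$ vertices and its parent has more. Small blocks are disjoint and have at least $M$ vertices. Every vertex lies in a small block or in a terminal block with more than $3M$ vertices. So by~\eqref{terminal}, the expected number of small blocks is at least $n/(6M)$. A $K_4$ together with isolated vertices is $F$-free, so each small block contains a $K_4$ with conditional probability at least $2^{-(3M)^3}$. The number $Z$ of small blocks containing a $K_4$ thus satisfies $\mathbb E[Z]=\Omega(n)$.

It remains to see that $Y$ and $Z$ are concentrated. Choose $j$ with $3^j\le n^{9/10}<3^{j+1}$. With probability $1-o(1)$, no block at depth less than $j$ is terminal. Condition on such a tree down to depth $j$. Both $Y$ and $Z$ are then sums of $3^j$ independent variables bounded by $O(n^{3/10})$, so their variances are $O(n^{3/2})$. Applying the estimates above inside each block at depth $j$ shows that their expectations are still $O(n)$ and $\Omega(n)$, respectively. Chebyshev's inequality completes the proof.
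\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmcount}]
Put $\psi(n)=\varphi(n)-h(n)$. By~\eqref{exact} and the recurrence for $h$,
\begin{equation}\label{psi}
\psi(n)=\psi(n_1)+\psi(n_2)+\psi(n_3)-\log\sigma_n\pm2^{-\Omega(n)}
\end{equation}
for large $n$, where $n_1,n_2,n_3$ are the balanced part sizes. So there is a constant $K$ with $|\psi(1)|,|\psi(2)|\le K$ and $|\psi(n)-\sum_i\psi(n_i)|\le2K$ for all $n\ge3$. Induction gives $|\psi(n)|\le K(2n-1)$, which is the first statement.

For the second, let $y_k=\psi(3^k)-\frac12\log6$. Then~\eqref{psi} reads $y_k=3y_{k-1}\pm2^{-\Omega(3^k)}$. Therefore $y_k/3^k$ converges to a limit $\theta$, and
\[
|y_k-3^k\theta|\le\sum_{t>k}3^{k-t}\,2^{-\Omega(3^t)}=o(1).
\]
For $n=3^k$ we have $h(n)=(n^3-n)/24$, and so
\[
f(n)=n!\,2^{h(n)+\psi(n)}=\left(\sqrt6+o(1)\right)n!\,2^{n^3/24+(\theta-1/24)n}.
\]
The theorem follows with $\kappa_\ell=2^{\theta-1/24}$.
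\end{proof}

\end{document}
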